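# A single-exponential Lipschitz constant for impedance tomography with piecewise constant complex admittivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta and Francini proved that a complex admittivity that is constant on $N$ known cells depends Lipschitz continuously on its Dirichlet-to-Neumann map. The constant given by their proof is a tower of $N$ exponentials. We prove the bound $\exp((N+2)^p)$, in every dimension $n\ge2$, for a class of meshes containing voxel grids and uniform refinements of any polyhedral partition. This is optimal up to the value of $p$. Under the original hypotheses of Beretta and Francini, and with local data, we reduce the tower to a double exponential. The main tool is a Carleman estimate with linear weight and subexponential loss that holds across edges and vertices.

## 1. Introduction

Fix $n\ge 2$ and $\lambda>1$. A complex function $\gamma$ is *admissible* if $\operatorname{Re}\gamma\ge\lambda^{-1}$ and $|\gamma|\le\lambda$. On a bounded Lipschitz domain $\Omega\subset\mathbb R^n$, the Dirichlet-to-Neumann form is
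$$\Lambda_\gamma(f,g)=\int_\Omega\gamma\nabla u\cdot\nabla v,$$
where $\operatorname{div}(\gamma\nabla u)=0$ and $u,v$ have traces $f,g$. All pairings are bilinear.

Let $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|$ be the supremum of $|(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})(f,g)|$ over traces of functions with Dirichlet integral at most $1$. This norm is dilation invariant. For fixed $\Omega$ it is equivalent to the operator norm $H^{1/2}\to H^{-1/2}$. We write $\|\cdot\|_\Sigma$ when $f,g$ must vanish outside $\Sigma\subset\partial\Omega$. If $u_i$ solves the equation for $\gamma_i$, Alessandrini's identity [BF, §6.3] gives
$$\Big|\int_\Omega(\gamma_1-\gamma_2)\nabla u_1\cdot\nabla u_2\Big|\le\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|\,\|\nabla u_1\|_{L^2(\Omega)}\|\nabla u_2\|_{L^2(\Omega)}.\tag{1}$$

### Previous results

For coefficients that are constant on $N$ known cells, the estimate
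$$\|\gamma_1-\gamma_2\|_{L^\infty}\le C_N\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|\tag{2}$$
is due to Alessandrini and Vessella [AV] in the real case and to Beretta and Francini [BF] in the complex case. It was extended to piecewise affine real conductivities [ADGS] and to layered complex anisotropic media [FGS]. Harrach [H] treated finite-dimensional spaces of real piecewise analytic conductivities by compactness. Cârstea [C] derived Hölder stability from uniqueness for analytic families.

The size of $C_N$ determines what resolution a given noise level permits. The constructive proofs compose one logarithmic modulus of continuity for each cell crossed. In particular, although the introduction of [BF] describes the growth as exponential, the constant obtained there is
$$\Big[2\,\omega_N^{-1}\big(\tfrac12(C+1)^{-N}\big)\Big]^{-1},$$
where $\omega_N$ is the $N$-fold iterate of a function equal to $|\log t|^{-(n-2)/4}$ near $0$. This is a tower of $N$ exponentials.

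In the other direction, Rondi [R] proved $C_N\ge c\exp(cN^{1/(2n-1)})$ for cubic cells. The singular value estimates of Sarieddine and Jimenez [SJ] improve the exponent to $1/n$.

Single-exponential upper bounds are known when the unknown is a potential, or a conductivity smooth enough to be converted into one [BDFS, AS]. They are also known for the linearization at a constant conductivity [GH, SJ]. To our knowledge, no such bound was known for (2), even for real conductivities on a square or cubic grid.

### New results

Let $0<\sigma<1$ and $h>0$. A *$(\sigma,h)$-mesh* is a face-to-face triangulation of $\mathbb R^n$ with two properties:

- every simplex has diameter at most $h$ and volume at least $\sigma h^n/n!$;
- some unit vector $\omega_0$ satisfies $|\omega_0\cdot e|\ge\sigma|e|$ for every edge vector $e$.

**Theorem 1.** There is $p=p(n,\lambda,\sigma)$ with the following property. Let $\gamma_1,\gamma_2$ be admissible, constant on each simplex of a $(\sigma,h)$-mesh, and equal outside a bounded Lipschitz domain $\Omega$. Put $\mathcal D=2+\operatorname{diam}(\Omega)/h$. Then
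$$\|\gamma_1-\gamma_2\|_{L^\infty}\le\exp(\mathcal D^{\,p})\,\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|.$$
In particular, if $\overline\Omega$ is a union of $N$ simplices, then (2) holds with $C_N=\exp((N+2)^p)$.

No smallness of the contrast or of the imaginary part is assumed.

Every periodic triangulation is a mesh for some $\sigma$, because it has finitely many shapes and edge directions. Its uniform (Freudenthal) refinements are meshes with a common $\sigma$, for the same reason. Every finite polyhedral partition is refined by a periodic triangulation: cut a large cube by the hyperplanes of all facets, subdivide barycentrically, and reflect in the faces of the cube.

**Corollary 2.** Divide $(0,1)^n$ into $N$ equal cubes, and let $C_N$ be the best constant in (2). Then
$$c\exp(cN^{1/n})\le C_N\le\exp\big((N^{1/n}+2)^p\big),$$
where $c,p>0$ depend only on $n,\lambda$. Thus $\log\log C_N\asymp\log N$ as $N\to\infty$.

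The upper bound is the new part.

We next consider the general partitions of [BF]. Fix $r_0>0$. A *window* between two disjoint open sets is a ball of radius $r_0/3$ that a hyperplane through its centre splits into two open half-balls, one in each set.

**Theorem 3.** Let $\Omega$ be partitioned into $N$ cells. Assume that:

- $\Omega$ and the cells are connected Lipschitz domains with constants $r_0,L$, and $|\Omega|\le Ar_0^n$ with $A\ge1$;
- one cell shares a window with $\mathbb R^n\setminus\overline\Omega$, with flat disc $\Sigma$;
- every other cell is joined to this one by a sequence of cells in which consecutive cells share a window.

If $\gamma_1,\gamma_2$ are admissible and constant on the cells, then
$$\|\gamma_1-\gamma_2\|_{L^\infty}\le\exp\big(\exp(CAN)\big)\,\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_\Sigma,\qquad C=C(n,\lambda,L).$$

We do not determine the best $p$, and we do not claim a single exponential in the generality of Theorem 3.

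### Method

Stripping cells one at a time loses a power of the error at each step. We use it for Theorem 3, but for Theorem 1 we use it only among the boundedly many cells at a single vertex. That vertex is reached directly, by solutions whose size is almost $e^{-\tau\omega\cdot x}$.

The known Carleman estimates for jumps across a regular interface [LL, FVW] do not give such solutions, because our interfaces meet along edges. Theorem 6 below supplies the missing estimate.

Exponential solutions go back to Calderón and to Sylvester and Uhlmann [SU]. The use of a leading corner is in the spirit of [I, BPS]. Layer stripping with singular solutions comes from [AV]. The duality between propagation of smallness and Runge approximation is used as in [RS, RSi].

## 2. Preliminaries

Write $P_zu=\operatorname{div}(\gamma\nabla u)-z\gamma u$ for $z\in\mathbb C$, and $P=P_0$. The operator $P$ for $\gamma_i$ is denoted $P^i$. Functions in $H_0^1$ are extended by zero. Sobolev norms without a stated domain are taken on the whole space.

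For bounded $z$ and $0<d\le1$, Caccioppoli's inequality reads
$$\|u\|_{H^1(B_r)}\le C\big(d^{-1}\|u\|_{L^2(B_{r+d})}+\|P_zu\|_{H^{-1}(B_{r+d})}\big).$$
If $Pu=0$, the bound for $\nabla u$ holds for all $d>0$.

**Reflection.** Suppose $\gamma=\gamma_\pm$ on $\{\pm x_n>0\}$. Put $u^*(x)=u(x',-x_n)$, $\alpha=2\gamma_-/(\gamma_-+\gamma_+)$ and $\beta=1-\alpha$. Define
$$\mathcal Ru=\begin{cases}u,&x_n>0,\\ \alpha u+\beta u^*,&x_n<0,\end{cases}\qquad
\mathcal R^\sharp v=\begin{cases}(v+\beta v^*)/\gamma_+,&x_n>0,\\ \alpha v/\gamma_-,&x_n<0.\end{cases}$$
Both maps preserve $H^1$, and $\mathcal R$ is invertible since $|\alpha|\ge\lambda^{-2}$. A change of variables gives
$$\langle(\Delta-z)\mathcal Ru,v\rangle=\langle P_zu,\mathcal R^\sharp v\rangle.\tag{3}$$
In particular, on a ball centred on the interface, $Pu=0$ if and only if $\mathcal Ru$ is harmonic.

**Chains.** A *chain* is a sequence $D_0,\dots,D_k$ of disjoint connected Lipschitz domains with constants $r_0,L$ and total volume at most $Ar_0^n$, $A\ge1$, in which consecutive cells share a window. Let $\Omega_l$ be the union of $D_0,\dots,D_l$ and the first $l$ windows. Fix $c_0\in(0,1/200]$. An *inner ball* is a ball of radius at least $c_0r_0$ whose double lies in a cell.

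**Lemma 4.** Let $\gamma$ be admissible and constant on each cell. Suppose $Pv=0$ in $\Omega_k$ and $\|v\|_{L^2(\Omega_k)}\le1$. For inner balls $U,U'$,
$$\|v\|_{L^2(U')}\le C\|v\|_{L^2(U)}^{\theta},\qquad\theta=e^{-CA},\quad C=C(n,\lambda,L,c_0).$$
Suppose also that the cells are convex, and that $x$ has distance at least $d$ from the boundary of its cell, where $d\le r_0/2$. Then
$$|v(x)|\le Cd^{-n/2}\|v\|_{L^2(U)}^{\theta'},\qquad\theta'=(d/r_0)^{k_0},\quad k_0=k_0(n,\lambda,L,c_0,A).$$

*Proof.* Expansion in spherical harmonics shows that harmonic functions satisfy
$$\|v\|_{L^2(B_{2r})}^2\le\|v\|_{L^2(B_r)}\|v\|_{L^2(B_{4r})}.$$
For small $c$, the points of a cell $D_l$ at distance more than $cr_0$ from its boundary form a connected set [ARRV, §5]. So smallness passes between any two inner balls of $D_l$ in at most $C|D_l|/r_0^n$ applications of this inequality.

To cross a window, apply the inequality a bounded number of times to $\mathcal Rv$, then invert $\mathcal R$. In total there are at most $CA$ steps, each of the form $t\mapsto Ct^{1/2}$. This proves the first claim.

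In a convex cell, $x$ is reached from an inner ball by $O(\log(r_0/d))$ further balls with geometrically decreasing radii. The mean value property gives the second claim. ∎

## 3. Layer stripping with Hölder steps

For a bounded function $q$, write
$$Q(u,v)=\int q\,\nabla u\cdot\nabla v,\qquad[u]^2=\int|q||\nabla u|^2.$$

**Lemma 5.** Let $\gamma_1,\gamma_2$ be admissible on $\mathbb R^n$ and let $|q|\le1$. Suppose all three are constant on each cell of a chain, with $q=0$ on $D_0$ and $|q|=1$ on $D_k$. Let $U\subset D_0$ be an inner ball. Suppose $M\ge1$ and $\eta>0$ have the following property.

> Whenever $w_i\in H_0^1(\Omega_k)$ and $P^iw_i=f_i+e_i$, with $f_i\in L^2(U)$ and $\|w_i\|_{H^1}+\|f_i\|_{L^2}\le X$ for $i=1,2$, there are $u_1,u_2$ with
> $$[w_i-u_i]\le M\|e_i\|_{H^{-1}}+\eta X,\qquad|Q(u_1,u_2)|\le\eta X^2.$$

Then $\eta\ge(CM)^{-\exp(CAk)}$, where $C=C(n,\lambda,L,r_0,c_0)$.

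*Proof.* Fix $1\le l\le k$ and an integer $j\ge1$. We first construct test functions for the cell $D_l$.

*A multipole.* Use $r_0/100$ as the unit of length. Centre the window between $D_{l-1}$ and $D_l$ at $0$, with $D_l$ on the side $x_n>0$. Let $y=(0,\dots,0,-1)$ and
$$H(x)=\frac{\operatorname{Re}\,(x_n+1+ix_1)^j}{|x-y|^{n-2+2j}}.$$
This function is harmonic off $y$, and
$$|H|\le|x-y|^{2-n-j},\qquad|\nabla H|\le Cj|x-y|^{1-n-j}.$$
Let $\chi$ be a real cutoff supported in $\{1/8\le|x-y|\le20\}$ and equal to $1$ on $\{1/4\le|x-y|\le10\}$. Since $|\partial_nH(-y)|\ge2^{1-n-j}$, the mean value property gives
$$\mu:=\|\nabla(\chi H)\|_{L^2(x_n>0)}\ge c2^{-j}.$$

Let $w_i^0=\mu^{-1}\chi\,\mathcal R_i^{-1}H$, where $\mathcal R_i$ is the reflection for $\gamma_i$. Then $P^iw_i^0=F_i+e_i^0$, where $F_i$ is supported in $\overline B_{1/4}(y)$ and $e_i^0$ comes from the outer cutoff. They satisfy
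$$\|w_i^0\|_{H^1}+\|F_i\|_{H^{-1}}\le Cj16^j\le Ce^{3j},\qquad\|e_i^0\|_{H^{-1}}\le Cj5^{-j}\le Ce^{-j}.$$

*Moving the source to $U$.* Let $v\in H^1(\mathbb R^n)$ satisfy $P^iv=0$ in $\Omega_{l-1}$. Caccioppoli's inequality, Lemma 4 and Young's inequality give, with $J=e^{CA}$,
$$|\langle F_i,v\rangle|\le Ce^{3j}\|v\|_{L^2(U)}^\theta\|v\|_{H^1}^{1-\theta}\le e^{Jj}\|v\|_{L^2(U)}+e^{-j}\|v\|_{H^1}.$$
By Hahn–Banach, there are $f_i\in L^2(U)$ and $e_i^1\in H^{-1}$, of norms at most $e^{Jj}$ and $e^{-j}$, such that $F_i-f_i-e_i^1$ annihilates all such $v$.

Coercivity and Poincaré's inequality give $\|g\|_{H^1}\le CA\|P^ig\|_{H^{-1}}$ on $H_0^1(\Omega_{l-1})$. Hence $P^iH_0^1(\Omega_{l-1})$ is closed, and $F_i-f_i-e_i^1=P^ig_i$ for some $g_i\in H_0^1(\Omega_{l-1})$.

Put $w_i=w_i^0-g_i$ and $e_i=e_i^0+e_i^1$. After enlarging $J$, these satisfy the premise of the assumed property with $X=e^{Jj}$ and $\|e_i\|_{H^{-1}}\le Ce^{-j}$. On $D_l$, the functions $w_1$ and $w_2$ equal the same real function, with Dirichlet integral $1$. Both vanish outside $\Omega_l$.

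*The recursion.* We may assume $\eta\le1$. Let $q_l$ be the value of $q$ on $D_l$, and put $\delta_l=\eta+\max_{i\le l}|q_i|$. Then
$$|Q(w_1,w_2)-q_l|\le\delta_{l-1}X^2,\qquad[w_i]^2\le1+\delta_{l-1}X^2.$$
Choose the largest $j\ge1$ with $\delta_{l-1}\le e^{-(2J+1)j}$. The assumed property gives $[w_i-u_i]\le CMe^{-j}$ and $|Q(u_1,u_2)|\le e^{-j}$. Therefore $|q_l|\le CM^2e^{-j}$, and
$$\delta_l\le CM^2\delta_{l-1}^{1/(2J+1)}.$$
If no such $j$ exists, this inequality is trivial. Since $\delta_0=\eta$, iteration gives
$$1\le\delta_k\le(CM^2)^2\,\eta^{(2J+1)^{-k}}.\qquad∎$$

**Proof of Theorem 3.** Scale to $r_0=1$ and extend both $\gamma_i$ by $1$. Assume $\gamma_1\ne\gamma_2$ and put $q=(\gamma_1-\gamma_2)/\|\gamma_1-\gamma_2\|_\infty$. Let $D_0$ be the exterior half of the boundary window. Join it by distinct cells to a cell where $|q|=1$. After changing $r_0,L,A$ by bounded factors, this is a chain with $k\le N$.

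Let $\Omega'$ be the union of $\Omega$ and the boundary window. Given $w_i,f_i,e_i$ as in Lemma 5, solve $P^ir_i=e_i$ in $\Omega'$ with $r_i\in H_0^1(\Omega')$. Then
$$\|\nabla r_i\|_{L^2}\le CA\|e_i\|_{H^{-1}}\le CAX.$$
The function $u_i=w_i-r_i$ solves $P^iu_i=0$ in $\Omega$, and its trace vanishes outside $\Sigma$. By the local form of (1), Lemma 5 applies with $M=CA$ and any
$$\eta>CA^2\,\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_\Sigma\big/\|\gamma_1-\gamma_2\|_\infty.$$
The theorem follows. ∎

## 4. A Carleman estimate across edges and vertices

A *$\sigma$-fan* is a face-to-face decomposition of $\mathbb R^m$ into simplicial cones with vertex $0$, each spanned by unit vectors whose determinant has modulus at least $\sigma$. It has at most $C(m,\sigma)$ cones. An admissible $\gamma$ is *conical* if it is constant on each cone of a $\sigma$-fan.

For a weight $\varphi$, put
$$\|u\|_\varphi=\|e^\varphi u\|_{H^1},\qquad\|f\|_\varphi^*=\|e^\varphi f\|_{H^{-1}},\qquad u^\varphi(x)=e^{\varphi(x)}\|u\|_{L^2(B_1(x))}.$$

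**Theorem 6.** Given $m\ge1$, $\lambda$, $\sigma$ and $W$, there are $a\in(0,1)$ and $C$ such that
$$\|u\|_{\xi\cdot x}\le\exp(CR^{1-a})\,\|P_zu\|^*_{\xi\cdot x}\tag{4}$$
for every conical $\gamma$ on $\mathbb R^m$, all $\xi\in\mathbb R^m$ and $z\in\mathbb C$ with $|\xi|,|z|\le W$, all $R\ge1$, and all $u\in H_0^1(B_R)$.

The proof is by induction on $m$. The induction hypothesis gives control away from the vertex, so only boundedly many obstructions remain at each scale. A radial differential operator acts on them and therefore has an approximate eigenfunction. That eigenfunction is a Bessel function in the radius, and it cannot decay as fast as an obstruction must.

We first show how to pass from linear weights to convex ones.

**Lemma 7.** Let $B=B_s(x_0)$ with $s\ge8$, and let $|z|\le W$. Let $\varphi$ be $W$-Lipschitz on $B$ and satisfy, for some $\mu\ge0$,
$$\varphi(x)\ge\ell(x)+\mu|x-x_0|^2\ \text{ on }B,\qquad\ell(x)=\varphi(x_0)+\xi\cdot(x-x_0).$$
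Suppose $\|v\|_{\xi\cdot x}\le\Theta\|P_zv\|^*_{\xi\cdot x}$ for all $v\in H_0^1(B)$. Then every $u\in H^1(B)$ satisfies
$$u^\varphi(x_0)\le Cs^m\Theta\Big(\|e^\varphi P_zu\|_{H^{-1}(B)}+e^{-\mu s^2/16}\sup_{B_{s-1}(x_0)}u^\varphi\Big).$$

*Proof.* Apply the hypothesis to $\chi u$, where $\chi=1$ on $B_{s/4}(x_0)$ and $\chi$ is supported in $B_{s/2}(x_0)$. We have
$$P_z(\chi u)=\chi P_zu+\gamma\nabla\chi\cdot\nabla u+\operatorname{div}(\gamma u\nabla\chi).$$
The function $\chi e^{\ell-\varphi}$ and its gradient are bounded, which controls the first term. On $\operatorname{supp}\nabla\chi$ we have $\ell\le\varphi-\mu s^2/16$. Cover this set by $Cs^m$ balls of radius $1/2$ and use Caccioppoli's inequality on each. ∎

For $0<b<1$ we shall use the weight
$$g_b(x)=1+|x|-(1+|x|)^{1-b/2}.$$
It is $1$-Lipschitz, and differentiation shows that
$$\tfrac b2|x|\le g_b(x)\le|x|,\qquad g_b-c(1+r)^{-1-b/2}|x|^2\ \text{ is convex on }B_r.\tag{5}$$

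### Proof of Theorem 6

**The case $m=1$.** By symmetry, assume $\xi\ge0$. Then $\mathcal R^{\pm1}$ are bounded for $\|\cdot\|_{\xi x}$, and $\mathcal R^\sharp$ is bounded for $\|\cdot\|_{-\xi x}$. By (3), it suffices to treat $\gamma=1$.

In that case $e^{\xi x}P_ze^{-\xi x}$ is a product of two factors $\partial-\mu$ with $|\mu|\le C$. Each factor has a fundamental solution of modulus at most $1$, namely $\pm e^{\mu x}$ on a suitable half-line. Hence, for $v$ supported in $[-R,R]$,
$$\|v\|_{H^{s+1}}\le CR\|(\partial-\mu)v\|_{H^s},\qquad s=-1,0.$$
This gives (4) with the constant $CR^2$.

Now let $m\ge2$ and assume the theorem in dimension $m-1$.

**Step 1. Control away from the vertex.** First suppose that $\gamma(x',x_m)=\gamma'(x')$, with $\gamma'$ conical. Take the Fourier transform of $e^{\xi_mx_m}u$ in $x_m$, with dual variable $t$. The operator becomes the $(m-1)$-dimensional operator with parameter $z+(t+i\xi_m)^2$.

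For $|t|\le C$, use the induction hypothesis. For $|t|\ge C$, the form conjugated by $e^{\xi'\cdot x'}$ is coercive, with lower bound $c(\|\nabla'v\|^2+t^2\|v\|^2)$. Plancherel's theorem gives (4) for such $\gamma$ and for $|\xi|\le W+1$, with some exponent $b\in(0,1)$ in place of $a$.

Now let $\gamma$ be conical and $x_0\ne0$. In the expansion of $x_0$ in the generators of its cone, some generator $e$ has coefficient at least $|x_0|/m$. This coefficient extends to a piecewise linear function on the fan, which is $\sigma^{-1}$-Lipschitz by Cramer's rule. So for $s=\sigma|x_0|/m$, the ball $B_s(x_0)$ lies in the union of the cones containing $e$. These cones project to a $\sigma$-fan in $e^\perp$. Thus the hypothesis of Lemma 7 holds on $B_s(x_0)$ with $\Theta=\exp(C|x_0|^{1-b})$.

For $0<\varepsilon\le1/2$, put
$$\varphi_1=\xi\cdot x+\varepsilon g_b,\qquad\varphi_2=\xi\cdot x+2\varepsilon g_b,\qquad\rho=C_0\varepsilon^{-2/b}.$$
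By (5), we may take $\mu s^2\ge c\varepsilon|x_0|^{1-b/2}$ in Lemma 7. If $C_0$ is large, then for $|x_0|\ge\rho$ and $\varphi\in\{\varphi_1,\varphi_2\}$,
$$u^\varphi(x_0)\le e^{C|x_0|^{1-b}}\|e^\varphi P_zu\|_{H^{-1}(B_s(x_0))}+\tfrac12\sup_{B_{s-1}(x_0)}u^\varphi.\tag{6}$$

**Parameters.** Let $k_0$ be the exponent of Lemma 4 for chains made of the convex cells $(\text{cone}\cap B_4)\times(-1,1)\subset\mathbb R^{m+1}$. Here $r_0$ is small in terms of $m,\sigma$, so $k_0$ depends only on $m,\lambda,\sigma$. Put
$$k=k_0+4,\qquad\varepsilon=R^{-a},\qquad S=\rho^k,\qquad R_1=\rho^{k+m+2}.$$
Fix $0<a<\min(b,1/2)$ so small that $R_1^{2m+2}\le R^{1/2}$ for large $R$. Note that $\varepsilon\ge1/\rho$.

It suffices to treat large $R$. Suppose that $u\in H_0^1(B_R)$ satisfies
$$\|u\|_{\xi\cdot x}=1,\qquad\|P_zu\|^*_{\xi\cdot x}\le e^{-4\varepsilon R}.$$
We shall reach a contradiction, which proves (4).

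**Step 2. An exact decaying solution.** We have $\|P_zu\|^*_{\varphi_2}\le Ce^{-2\varepsilon R}$, and Caccioppoli's inequality gives $\max u^{\varphi_2}\ge cR^{-m}$. By (6) and $a<b$, this maximum is attained in $B_\rho$. Divide $u$ by the maximum. Then
$$\|P_zu\|_{H^{-1}(B_{8R_1})}\le e^{-\varepsilon R}.$$

We claim that, for some $t\in[4R_1,8R_1]$, the map $P_z:H_0^1(B_t)\to H^{-1}(B_t)$ has an inverse of norm at most $\exp(CR_1^{2m+2})$.

For $F\in L^2(B_1)$, let $\mathcal KF\in H_0^1(B_1)$ solve $P\mathcal KF=-\gamma F$. By scaling, it suffices to bound $(I+zt^2\mathcal K)^{-1}$ on $L^2(B_1)$. The singular values of $\mathcal K$ are at most $Cj^{-1/m}$, so $\mathcal K$ lies in the Schatten class of order $m+1$. The regularized determinant $\mathfrak d(\zeta)=\det_{m+1}(I+\zeta\mathcal K)$ is entire, equals $1$ at $0$, and satisfies Carleman's inequalities [DS, §XI.9]:
$$|\mathfrak d(\zeta)|+\|\mathfrak d(\zeta)(I+\zeta\mathcal K)^{-1}\|\le\exp\big(C(1+|\zeta|^{m+1})\big).$$
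By Cartan's minimum modulus theorem [Le, Lecture 11], $|\mathfrak d(\zeta)|\ge\exp(-C(1+r^{m+1}))$ on $\{|\zeta|\le r\}$, outside discs whose radii sum to at most $r/10$. Take $r=64|z|R_1^2$. If $z\ne0$, some point $zt^2$ lies outside these discs; the case $z=0$ is immediate. This proves the claim.

Subtract from $u$ the solution of the Dirichlet problem on $B_t$ with right side $P_zu$. Since $R^{1/2}\ll\varepsilon R$, we obtain $v$ with
$$P_zv=0\ \text{ in }B_{4R_1},\qquad\sup_{B_{3R_1}}v^{\varphi_2}\le2,\qquad\sup_{B_\rho}v^{\varphi_2}\ge\tfrac12.\tag{7}$$

**Step 3. An approximate radial eigenfunction.** Put
$$E=x\cdot\nabla,\qquad\mathcal L=E^2+(m-2)E-z|x|^2.$$
Suppose $P_zw=0$. Since $\gamma$ is homogeneous of degree zero, $P_z[w(t\,\cdot)]=(t^2-1)z\gamma w(t\,\cdot)$. Difference quotients in $t$ and Caccioppoli's inequality show that $Ew$, and then $E^2w$, lie in $H^1_{\rm loc}$. Moreover,
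$$P_zEw=2z\gamma w,\qquad P_zE^2w=4z\gamma(Ew+w),\qquad P_z(|x|^2w)=\gamma(4Ew+2mw).$$
Hence $P_z\mathcal Lw=0$. Caccioppoli's inequality on $2j$ nested balls gives
$$\|\mathcal L^jw\|_{L^2(B_1(x))}\le\big(Cj(1+|x|)\big)^{2j}\|w\|_{L^2(B_2(x))}.\tag{8}$$

For a solution $w$ in $B_{4R_1}$, put $\mathcal N(w)=\max_{|x|\le R_1}w^{\varphi_1}(x)$. Inequality (6) and Caccioppoli's inequality imply the following.

> $(*)$ If $\mathcal N(w)$ exceeds the maximum of $w^{\varphi_1}$ on $\{R_1/2\le|x|\le R_1\}$, then it is attained at a point $x_0\in B_\rho$, and
> $$\|w\|_{H^1(B_2(x_0))}\le C_1\|w\|_{L^2(B_1(x_0))}.\tag{9}$$

Cover $B_{\rho+1}$ by $K\le C\rho^m$ cubes of a grid with small fixed side. By Poincaré's inequality, the situation in $(*)$ cannot occur if $w$ has mean zero on all these cubes.

Counting dimensions, there is a monic polynomial $\Pi$ of degree $K'\le K$ such that $\Pi(\mathcal L)v$ has mean zero on all the cubes. Let $\zeta_1,\dots,\zeta_{K'}$ be its roots, and put
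$$v_0=v,\qquad v_j=\frac{(\mathcal L-\zeta_j)v_{j-1}}{1+|\zeta_j|},\qquad Z=\frac{\varepsilon bR_1}{8}\ge c\rho^{k+m+1}.$$
By (5), (7) and (8), on $\{R_1/2\le|x|\le R_1\}$ we have
$$v_j^{\varphi_1}\le C(CKR_1)^{2K}e^{-2Z}\le e^{-Z}.$$
It follows that $\mathcal N(v_{K'})\le e^{-Z}$. On the other hand, $\mathcal N(v_0)\ge\frac12e^{-\rho}\ge e^{-Z/4}$.

Let $j\ge1$ be the first index with $\mathcal N(v_j)<\exp(-Z/4-jZ/(2K))$. Then $\mathcal N(v_{j-1})>e^{-Z}$, so $(*)$ applies to $v_{j-1}$. Put
$$w=v_{j-1}/\mathcal N(v_{j-1}),\qquad\zeta=\zeta_j,\qquad d=e^{-Z/(4K)}\le e^{-c\rho S}.$$
Then (9) holds at some $x_0\in B_\rho$, and
$$\mathcal N(w)=w^{\varphi_1}(x_0)=1,\qquad\mathcal N\big((\mathcal L-\zeta)w\big)\le(1+|\zeta|)d^2.\tag{10}$$
Evaluating at $x_0$ and using (8) and (9), we find $|\zeta|\le C\rho^2$.

**Step 4. The function $w$ is very small on a half-annulus.** Choose $\nu_0$ with $\nu_0^2=\zeta+(m-2)^2/4$ and $\operatorname{Re}\nu_0\ge0$. Put $\nu=\nu_0+d$. Then
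$$d\le\operatorname{Re}\nu\le|\nu|\le C\rho,\qquad|\nu^2-\nu_0^2|\le2d|\nu|.$$
The solution $\psi=(\mathcal L-\zeta)w-(\nu^2-\nu_0^2)w$ therefore satisfies $\|\psi\|_{H^1(B_{2S})}\le e^{CS}d|\nu|$, by (10).

Define functions with values in $L^2(\mathbb S^{m-1})$ by
$$V(t)=e^{(m-2)t/2}w(e^t\,\cdot),\qquad G(t)=e^{(m-2)t/2}\psi(e^t\,\cdot).$$
They satisfy
$$V''-(\nu^2+ze^{2t})V=G.\tag{11}$$
The trace theorem, together with Hardy's inequality when $m\ge3$, gives $V'\in L^2(-\infty,0)$ and
$$\|G(0)\|+\|G'\|_{L^2(-\infty,0)}+\|G\|_{L^2(0,\log2S)}\le e^{CS}d|\nu|.\tag{12}$$

Choose $\kappa$ with $\kappa^2=-z$ and $\operatorname{Re}\kappa\ge0$. The homogeneous equation has the solution $I(t)=e^{\nu t}\mathcal J(\kappa e^t)$, where
$$\mathcal J(s)=\Gamma(\nu+1)(s/2)^{-\nu}J_\nu(s)=\sum_{j\ge0}\frac{(-s^2/4)^j}{j!\,(\nu+1)_j}.$$
The series gives $|I(t)-e^{\nu t}|\le Ce^{2t}$ for $t\le0$, and $|I(t)|\le e^{C\rho^2}$ for $0\le t\le\log2\rho$. We also need the lower bound
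$$|I(t)|+|I'(t)|\ge e^{-C\rho^2},\qquad0\le t\le\log2S.\tag{13}$$
The left side is at least $(|\mathcal J(s)|+|s\mathcal J'(s)|)/(1+|\nu|)$, with $s=\kappa e^t$. There are three ranges.

- For $|s|\le1$, the series gives $|\mathcal J(s)|\ge1/2$.
- For $1\le|s|\le C_2\rho^2$, apply Gronwall's inequality along the ray to $\mathcal J''+(2\nu+1)\mathcal J'/s+\mathcal J=0$.
- For $|s|\ge C_2\rho^2$, with $C_2$ large, use Hankel's expansions with error bounds [DLMF, §10.17(iv)]. With $\vartheta=s-\nu\pi/2-\pi/4$ and errors $|o_i|\le C\rho^2/|s|\le1/10$, they give
$$\sqrt{2\pi s}\,J_\nu=e^{i\vartheta}(1+o_1)+e^{-i\vartheta}(1+o_2),\qquad\sqrt{2\pi s}\,J_{\nu+1}=-ie^{i\vartheta}(1+o_3)+ie^{-i\vartheta}(1+o_4).$$
One of $|e^{\pm i\vartheta}|$ is at least $1$, so $|J_\nu|+|J_{\nu+1}|\ge c|s|^{-1/2}$. Finally, $\mathcal J'=-\Gamma(\nu+1)(s/2)^{-\nu}J_{\nu+1}$, and $|\Gamma(\nu+1)(s/2)^{-\nu}|\ge e^{-C\rho\log\rho}$ for $|s|\le CS$.

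This proves (13).

The Wronskian $IV'-I'V$ has derivative $IG$. It tends to zero along a sequence $t\to-\infty$, since $\operatorname{Re}\nu>0$ and $V'\in L^2(-\infty,0)$. Also,
$$\int_{-\infty}^0e^{\nu t}G\,dt=\frac1\nu\Big(G(0)-\int_{-\infty}^0e^{\nu t}G'\,dt\Big),\qquad\|e^{\nu t}\|_{L^2(-\infty,0)}\le d^{-1/2}.$$
By (12), the Wronskian at $t=0$ has norm at most $e^{CS}d^{1/2}$.

Project $(V,V')(0)$ onto the vector $(I,I')(0)$. By (13), this gives $\Xi\in L^2(\mathbb S^{m-1})$ such that $V-\Xi I$ has Cauchy data of norm at most $e^{CS}d^{1/2}$ at $0$. Gronwall's inequality for (11), with growth rate $C(\rho+e^t)$, yields
$$\|V-\Xi I\|+\|V'-\Xi I'\|\le e^{CS}d^{1/2}\le e^{-S},\qquad0\le t\le\log2S.\tag{14}$$

Let $\mathbb S^+$ be a hemisphere on which $\xi\cdot\theta\ge0$. On the half-space over it, $\varphi_1\ge\varepsilon b|x|/2$. By (10) and Caccioppoli's inequality, there is $t\in[\log S,\log2S]$ with
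$$\|V(t)\|_{L^2(\mathbb S^+)}+\|V'(t)\|_{L^2(\mathbb S^+)}\le e^{-c\varepsilon S}.$$
Since $\varepsilon S\ge\rho^{k-1}\ge\rho^3$, (13) and (14) give $\|\Xi\|_{L^2(\mathbb S^+)}\le\exp(-c\rho^{k-1})$. Using (14) once more,
$$\|w\|_{L^2(\{\rho<|x|<2\rho,\ x/|x|\in\mathbb S^+\})}\le\exp(-c\rho^{k-1}).\tag{15}$$

**Step 5. The contradiction.** The function $w(\rho x)e^{\kappa\rho y}$ solves $\operatorname{div}_{x,y}(\gamma(x)\nabla_{x,y}\,\cdot\,)=0$ on $B_4\times(-1,1)$. Its $L^2$ norm there is at most $e^{C\rho}$. By (15), its norm on some inner ball is at most $\exp(-c\rho^{k-1})$.

Fix $c_1>0$. At every $x\in B_{2\rho}$ with distance at least $c_1$ from the facets of the fan, Lemma 4 gives
$$|w(x)|\le\exp(C\rho-c\rho^{k-1-k_0})=\exp(C\rho-c\rho^3).$$
The remaining points of $B_1(x_0)$ form a set of measure at most $Cc_1$. Choose $c_1$ small in terms of $C_1$. By (9) and the Sobolev and Hölder inequalities, the $L^2$ norm of $w$ on that set is at most $\frac12\|w\|_{L^2(B_1(x_0))}$.

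Hence $\|w\|_{L^2(B_1(x_0))}\le\exp(C\rho-c\rho^3)$. But (10) says that this norm equals $e^{-\varphi_1(x_0)}\ge e^{-C\rho}$. For large $R$ this is a contradiction. ∎

## 5. Solvability with nearly linear weights

From now on, constants depend only on $n,\lambda,\sigma$. Let $a$ be the exponent of Theorem 6 for $m=n$ and $W=3$. For a unit vector $\omega$, put
$$\psi_\varepsilon(x)=\omega\cdot x-\varepsilon|x|.$$

**Lemma 8.** Let $0<\varepsilon\le1$, and let $f\in H^{-1}$ have compact support.

(a) If $\gamma$ is conical, there is $v$ with $Pv=f$ in $\mathbb R^n$ and
$$\|v\|_{\psi_\varepsilon}\le M\|f\|^*_{\omega\cdot x},\qquad M=\exp(C\varepsilon^{-2/a}).$$

(b) Let $\gamma$ be admissible and constant on the simplices of a $(\sigma,\tau)$-mesh. If $\mathcal D\ge2$ and $\tau^a\ge C\mathcal D$, there is $v$ with $Pv=f$ in $B_{\mathcal D\tau}$ and
$$\|v\|_{\psi_\varepsilon}\le\exp(C\mathcal D^2\tau^{1-a})\|f\|^*_{\psi_\varepsilon}.$$

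*Proof.* (a) The operator $P$ is symmetric for the bilinear pairing. By Hahn–Banach, it suffices to prove
$$\|u\|_{-\omega\cdot x}\le M\|Pu\|^*_{-\psi_\varepsilon}$$
for compactly supported $u\in H^1$.

Let $\varphi=-\omega\cdot x+\varepsilon g_a/4$, and let $x_0$ maximize $u^\varphi$. Put $\rho=C_0\varepsilon^{-2/a}$ and $s=\frac12\max(\rho,|x_0|)$. By Theorem 6 and (5), Lemma 7 applies with $\Theta=\exp(Cs^{1-a})$ and $\mu s^2\ge c\varepsilon s^{1-a/2}$. For large $C_0$ the supremum term is absorbed, and
$$\max u^\varphi\le\exp(Cs^{1-a})\|e^\varphi Pu\|_{H^{-1}(B_s(x_0))}.$$
We have $\varphi\le-\psi_\varepsilon-3\varepsilon|x|/4$. If $|x_0|\ge\rho$, then $|x|\ge s$ on $B_s(x_0)$, and the resulting factor $e^{-3\varepsilon s/4}$ cancels the exponential. Otherwise $s=\rho/2$. In both cases,
$$\max u^\varphi\le e^{C\rho}\|Pu\|^*_{-\psi_\varepsilon}.$$
Apply Caccioppoli's inequality on unit balls and sum, using $\int e^{-\varepsilon g_a/4}\le C\varepsilon^{-n}$.

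(b) The piecewise linear hat functions of the mesh are $(\sigma\tau)^{-1}$-Lipschitz. At each point, one of them is at least $1/(n+1)$. So every ball of radius $s=\sigma\tau/(n+1)$ lies in the star of a vertex. There $\gamma$ agrees with a translate of a conical coefficient, and Theorem 6 supplies $\Theta=\exp(C\tau^{1-a})$.

Take $\varphi=-\psi_\varepsilon+\mu|x|^2$ with $\mu=C_3\tau^{-1-a}$. If $\tau^a\ge4C_3\mathcal D$, this weight is $3$-Lipschitz on $B_{2\mathcal D\tau}$. For $u\in H_0^1(B_{\mathcal D\tau})$, apply Lemma 7 at a maximum point of $u^\varphi$. For large $C_3$ the supremum term is absorbed. Since $\mu|x|^2\le C\mathcal D^2\tau^{1-a}$ on $B_{2\mathcal D\tau}$, we obtain
$$\|u\|_{-\psi_\varepsilon}\le\exp(C\mathcal D^2\tau^{1-a})\|Pu\|^*_{-\psi_\varepsilon}.$$
Conclude by duality. ∎

## 6. A leading corner is visible

**Proposition 9.** There are $\varepsilon_0>0$ and $p_1$ with the following property. Let $\gamma_1,\gamma_2$ be admissible, and let $\gamma_1,\gamma_2,q$ be constant on the cones of one $\sigma$-fan in $\mathbb R^n$. Suppose that $\|q\|_\infty=1$ and
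$$\operatorname{supp}q\subset\Gamma:=\{x:\omega\cdot x\ge\sigma|x|/2\}.$$
For $0<\varepsilon\le\varepsilon_0$, there are solutions of $P^iY_i=0$ in $\mathbb R^n$ with
$$\|Y_i\|_{\psi_{10\varepsilon}}\le1,\qquad|Q(Y_1,Y_2)|\ge\exp(-\varepsilon^{-p_1}).$$

*Proof.* Take $\varepsilon_0\le\sigma/100$. Let $\eta_0$ be the supremum of $|Q(Y_1,Y_2)|$ over entire solutions with $\|Y_i\|_{\psi_{10\varepsilon}}\le1$. We may assume $\eta_0\le1$.

Write $Y^{(s)}(x)=Y(e^sx)$. Dilations preserve solutions. For $0\le s\le\varepsilon$,
$$\|Y^{(s)}\|_{\psi_{4\varepsilon}}\le C\|Y\|_{\psi_\varepsilon},\qquad\|Y^{(s)}\|_{\psi_{10\varepsilon}}\le C\|Y\|_{\psi_{4\varepsilon}}.\tag{16}$$

**Step 1. Analytic continuation in the dilation parameter.** Let $Y$ be an entire solution with $\|Y\|_{\psi_{4\varepsilon}}\le1$. For $x\in\Gamma$ and $r=\sigma(1+|x|)/16$, we have
$$\|Y\|_{L^2(B_{2r}(x))}\le Ce^{-\sigma|x|/4}.$$
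Each $E^jY$ is a solution. Caccioppoli's inequality on $j+1$ nested balls between $B_r(x)$ and $B_{2r}(x)$, followed by summation, gives
$$\|\nabla E^jY\|_{L^2(\Gamma)}\le C^{j+1}j!.$$
Now $\partial_s^jY^{(s)}=(E^jY)^{(s)}$, and dilation with $s\ge0$ does not increase the Dirichlet integral on $\Gamma$. Hence $s\mapsto\nabla Y^{(s)}\in L^2(\Gamma)$ extends holomorphically, with bound $C$, to a complex neighbourhood of $[0,\infty)$ of fixed width.

For two such solutions, (16) gives $|Q(Y_1^{(s)},Y_2^{(s')})|\le C\eta_0$ on $[0,\varepsilon]^2$. In that neighbourhood, the harmonic measure of $[0,\varepsilon]$ seen from $s\ge0$ is at least $c\varepsilon e^{-Cs}$, by Harnack's inequality. Apply the two-constants theorem in each variable. For $T\ge1$, this gives
$$|Q(Y_1^{(s)},Y_2^{(s')})|\le C\eta_0^{\vartheta},\qquad\vartheta=c\varepsilon^2T^{-C},\qquad0\le s,s'\le\log T.\tag{17}$$

**Step 2. Approximation by sums of dilated solutions.** We apply Lemma 5 to the cells $\text{cone}\cap B_1$. Choose an inner ball $U\subset\{\omega\cdot x<-1/4\}$. Its cone is not contained in $\Gamma$, so $q=0$ on that cone. Join this cell, through facets, to one where $|q|=1$. All parameters of this chain are controlled by $n$ and $\sigma$.

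Let $Pw=f+e$ and $X$ be as in Lemma 5, omitting the index $i$. Then $e$ is supported in $\overline B_1$ and $\|e\|_{H^{-1}}\le CX$. Let $l$ be a positive integer, and put $t_j=e^{j\varepsilon}$ and $T=t_l$. Lemma 8(a) gives $r,V_0,\dots,V_l$ with
$$Pr=e,\qquad\|r\|_{\psi_\varepsilon}\le CM\|e\|_{H^{-1}},$$
$$PV_j=t_j^{-2}f(\cdot/t_j),\qquad\|V_j\|_{\psi_\varepsilon}\le CMXe^{-t_j/8}.$$
The last bound uses $\omega\cdot x\le-t_j/4$ on $t_jU$.

The functions $w-r-V_0$ and $V_j-V_{j+1}^{(\varepsilon)}$ are entire solutions. By (16), their $\psi_{4\varepsilon}$-norms are at most $CMX$. Put
$$u=(w-r-V_0)+\sum_{j<l}\big(V_j-V_{j+1}^{(\varepsilon)}\big)^{(j\varepsilon)}=w-r-V_l^{(l\varepsilon)}.$$
The second expression gives
$$[w-u]\le CM\|e\|_{H^{-1}}+CMXe^{-T/8}.$$
The first expression and (17) give
$$|Q(u_1,u_2)|\le C(l+1)^2M^2X^2\eta_0^\vartheta.$$
Lemma 5 therefore implies
$$CMe^{-T/8}+C(l+1)^2M^2\eta_0^\vartheta\ge M^{-C}.$$
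Choose $l$ so that $T$ is comparable to a large fixed multiple of $\log M$. The first term is then at most half of the right side. Hence $\eta_0^\vartheta\ge M^{-C}$, that is,
$$\log(1/\eta_0)\le C\varepsilon^{-2}(\log M)^C.$$
Since $\log M=C\varepsilon^{-2/a}$, the proposition follows. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Scale to $h=1$. Assume $\gamma_1\ne\gamma_2$, and put $q=(\gamma_1-\gamma_2)/\|\gamma_1-\gamma_2\|_\infty$. Let $\mathcal V\subset\overline\Omega$ be the set of vertices of the simplices on which $q\ne0$. The star of a vertex $v$ contains $B_\sigma(v)$, and distinct vertices are at least $\sigma$ apart. So $|\mathcal V|\le C\mathcal D^n$.

**Step 1. A dominant vertex.** For distinct $v,v'\in\mathcal V$, the unit vectors $\omega$ with $|\omega\cdot(v-v')|<t$ form a set of measure at most $Ct$. We can therefore choose a unit vector $\omega$ with
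$$|\omega-\omega_0|\le\sigma/2,\qquad|\omega\cdot(v-v')|\ge c\mathcal D^{-2n}\quad\text{for all distinct }v,v'\in\mathcal V.$$

Let $b_v$ be the maximum of $|q|$ on the simplices containing $v$. Consider the affine functions
$$\tau\mapsto\log b_v-2\tau\,\omega\cdot v$$
on $[\tau_0,2\tau_0]$, where $\tau_0=\mathcal D^{p_2}$ and $p_2$ will be chosen large. One of them is the largest throughout an interval of length at least $\tau_0/|\mathcal V|$. Let $\tau$ be the midpoint of that interval. The slopes are separated, so at $\tau$ this function exceeds all the others by at least
$$G=c\tau\mathcal D^{-3n}.$$
Translate its vertex to $0$ and write $b=b_0$. Comparison with a vertex where $b_v=1$ gives $b\ge e^{-2\tau\mathcal D}$.

Now dilate by $\tau$. The mesh becomes a $(\sigma,\tau)$-mesh, and $\Omega\subset B_{\mathcal D\tau}$. Call a simplex *leading* if $0$ is one of its vertices and $\omega\cdot x\ge0$ on it. On any other simplex, we look at the vertex where $\omega\cdot x$ is least and find
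$$|q(x)|\,e^{-2\omega\cdot x}\le be^{-G}.\tag{18}$$
In particular, $|q|$ takes the value $b$ on some leading simplex.

Every edge $e$ from $0$ in a leading simplex satisfies $\omega\cdot e\ge\sigma|e|/2$. So the leading simplices lie in $\Gamma$. Let $q_0$ be the conical function that agrees with $q/b$ on the leading simplices and vanishes on the other cones at $0$.

**Step 2. Global solutions.** Choose $\varepsilon=c'\mathcal D^{-3n-1}\le\varepsilon_0$ so that $40\varepsilon\mathcal D\tau\le G/2$. Apply Proposition 9 to $q_0$ and to the conical coefficients that agree with $\gamma_1,\gamma_2$ on $B_{\sigma\tau}$. Let $Y_1,Y_2$ be the resulting solutions.

Let $\chi$ be a cutoff supported in $B_{\sigma\tau}$ and equal to $1$ on $B_{\sigma\tau/2}$. Then
$$\|(1-\chi)Y_i\|_{\psi_{20\varepsilon}}+\|P^i(\chi Y_i)\|^*_{\psi_{20\varepsilon}}\le Ce^{-5\varepsilon\sigma\tau}.$$
For large $p_2$ we have $\tau^a\ge C\mathcal D^2/\varepsilon$. Lemma 8(b) then corrects $\chi Y_i$ to a function $u_i$ with
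$$P^iu_i=0\ \text{ in }B_{\mathcal D\tau},\qquad\|u_i-Y_i\|_{\psi_{20\varepsilon}}\le e^{-\varepsilon\sigma\tau}.\tag{19}$$
In particular, $\|e^{\psi_{20\varepsilon}}\nabla u_i\|_{L^2}\le C$, and so $\|\nabla u_i\|_{L^2(\Omega)}\le Ce^{2\mathcal D\tau}$.

**Step 3. The pairing.** By (18), the simplices that are not leading contribute at most
$$Cb\,e^{-G+40\varepsilon\mathcal D\tau}\le Cb\,e^{-G/2}$$
to $\int_\Omega q\nabla u_1\cdot\nabla u_2$.

On $\Gamma$ we have $\psi_{20\varepsilon}\ge\sigma|x|/4$. Each leading simplex agrees with its cone inside $B_{\sigma\tau}$. Together with (19), this gives
$$\Big|\frac1b\int_\Omega q\nabla u_1\cdot\nabla u_2-\int q_0\nabla Y_1\cdot\nabla Y_2\Big|\le C\big(e^{-G/2}+e^{-\varepsilon\sigma\tau}+e^{-c\tau}\big).$$
The second integral has modulus at least $\exp(-\varepsilon^{-p_1})$, and $\varepsilon^{-p_1}$ is bounded by a fixed power of $\mathcal D$. If $p_2=p_2(n,\lambda,\sigma)$ is large, it follows that
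$$\Big|\int_\Omega q\nabla u_1\cdot\nabla u_2\Big|\ge\frac b2\exp(-\varepsilon^{-p_1})\ge e^{-3\mathcal D\tau}.$$
By (1) and dilation invariance,
$$\|\gamma_1-\gamma_2\|_\infty\le Ce^{7\mathcal D\tau}\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|,\qquad\tau\le2\mathcal D^{p_2}.$$
This is the asserted estimate. If $\overline\Omega$ is a union of $N$ simplices, extend both coefficients by $1$ and use $\operatorname{diam}\Omega\le Nh$. ∎

**Proof of Corollary 2.** The standard (Kuhn) triangulation of the cubic grid is a mesh with $h=\sqrt n\,N^{-1/n}$, $\sigma=n^{-n/2}$ and $\omega_0=(1,\dots,1)/\sqrt n$. Theorem 1 gives the upper bound.

For the lower bound we use Taylor approximation, as in [SJ]. Let $u_1,u_2$ be harmonic in $(0,1)^n$ with Dirichlet integral at most $1$. On a small fixed concentric cube, $\nabla u_1\cdot\nabla u_2$ differs from its Taylor polynomial of degree $j$ by at most $C2^{-j}$.

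For large $N$, this cube contains at least $cN$ cells. Take $j=\lfloor c'N^{1/n}\rfloor$ with $c'$ small. There is then a real piecewise constant $q$, supported in the small cube, with $\|q\|_\infty=1$ and orthogonal to all polynomials of degree at most $j$. Hence
$$\|\Lambda_{1+tq}-\Lambda_1\|\le C2^{-j}|t|+O(t^2).$$
Letting $t\to0$ gives $C_N\ge c2^j$. Bounded $N$ are covered by decreasing $c$. ∎
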